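\documentclass[a4paper,11pt]{elsarticle}
\usepackage{amsmath,amssymb}

\def\Z{\mathbb{Z}}
\def\E{\mathcal E}
\def\HH{\mathcal H}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newtheorem{thm}{Theorem}

\begin{document}

\begin{frontmatter}

\title{Bifurcation sequences and the energy-momentum map of the 1:1 resonance without discrete symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the bifurcations of short periodic orbits at a detuned 1:1 resonant equilibrium, assuming neither reversibility nor any spatial symmetry. If the quadratic part of the reduced normal form has distinct eigenvalues, there are at most eight bifurcation values, and this bound is attained. Generically the periodic orbits are parametrised by a curve $y^2=R(\lambda)$, with $R$ an explicit quartic. Their families fall into exactly 25 types, and their number follows one of exactly 15 sequences. We describe the energy-momentum map and show that the generic classification of periodic orbits also holds for the original, non-integrable system.
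\end{abstract}

\end{frontmatter}

\section{Introduction}

Two coupled oscillators with nearly equal frequencies are among the most studied models of Hamiltonian dynamics. The reduction of their normal form to a flow on a sphere is found in the works of Kummer \cite{Ku} and of Cushman and Rod \cite{CR}. The reduced flow is that of a free gyrostat, whose equilibria and bifurcation surfaces were studied by Elipe, Lanchares and coworkers \cite{EL,La}. After the thesis of Cotter \cite{Co}, Han{\ss}mann and Hoveijn \cite{HH} obtained the universal unfolding of the general resonance. The \emph{sequences} of bifurcations met by a given system as its energy grows have been classified in the presence of symmetry. Pucacco and Marchesiello \cite{PM,MP} treated the reversible $\Z_2\times\Z_2$ symmetric case, which has four bifurcation values. Recently Marchesiello, Mastroianni and Pucacco \cite{MMP}, motivated by the secular three-body problem \cite{MMEP}, treated the case in which the reduced system keeps one reflection. They represent a system by a straight line crossing the bifurcation surfaces, and they point to the number of parameters as the obstacle to a survey of the full model. To our knowledge, neither the possible sequences nor their maximal length have been determined for that model.

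Here we determine both, with no discrete symmetry left. The starting point is the classical equation for the Lagrange multiplier $\lambda$ of a critical point on the sphere \cite{Ku,FG}, also used in \cite{MMP}. This equation is of degree six in $\lambda$, but only of degree two in the ratio of detuning to energy. Its discriminant with respect to that ratio is a quartic in $\lambda$, and we show that the sign of this quartic governs the bifurcations. We obtain the sharp bound of eight bifurcations, the list of the 25 generic arrangements of the families of periodic orbits, and the list of the 15 generic sequences of their number. Every entry of both lists is shown to occur. The thresholds of \cite{PM} are recovered as a degenerate case.

In Section \ref{NF} we set up the normal form; in Section \ref{GR} we classify its families and bifurcation sequences (Theorems \ref{types}--\ref{bound}); Section \ref{EM} describes the energy-momentum map; in Section \ref{OS} we return to the original system; Section \ref{CO} concludes.

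\section{The normal form and its detuning}\label{NF}

Let $H(z;\delta)$, $z=(p_1,p_2,q_1,q_2)$, be a $C^\infty$ family of Hamiltonians with an equilibrium at $z=0$ and $H(0;\delta)=0$. The real parameter $\delta$ is the detuning: for $\delta=0$ the quadratic part of $H$ is
\[
\E=\tfrac12(p_1^2+p_2^2+q_1^2+q_2^2).
\]
The polynomials commuting with $\E$ are generated by $\E$ and by the components of
\[
I=\left(p_1p_2+q_1q_2,\;\; q_1p_2-q_2p_1,\;\; \tfrac12(p_1^2+q_1^2-p_2^2-q_2^2)\right),
\]
which satisfy $|I|=\E$ and $\{I_a,I_b\}=2\epsilon_{abc}I_c$ \cite{CB}.

Give weight one to $z$ and weight two to $\delta$, and normalise with respect to $\E$ up to weight five \cite{SVM}. Terms of odd weight are odd in $z$ and are removed altogether. In the new coordinates
\be\label{rem}
H=K+O\!\left(|z|^2(|z|^2+|\delta|)^2\right),
\ee
\be\label{K}
K=(1+\Delta_0\delta)\E+A_0\E^2+2(\E u+\delta d)\cdot I+I\cdot MI ,
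\ee
where $\Delta_0,A_0\in\mathbb R$, $u,d\in\mathbb R^3$ and $M$ is a symmetric matrix. No relation among these control parameters is imposed. Linear canonical maps preserving $\E$ induce all rotations of $I$, so we may take $M={\rm diag}(a_1,a_2,a_3)$. Throughout the paper we assume
\be\label{standing}
a_1<a_2<a_3,\qquad d\ne0 .
\ee

In \cite{MMP} the vectors $u,d$ lie in a common coordinate plane. In \cite{PM} they lie on a common coordinate axis. In the notation of the latter paper the eigenvalues of $M$ are $\pm C$ and $A-2C$, so that (\ref{standing}) excludes its degenerate cases $C=0$, $A=C$ and $A=3C$.

\section{Geometric reduction}\label{GR}

\subsection{Reduced phase space}\label{RPS}

For $\E>0$ we put
\[
x=I/\E,\qquad t=\delta/\E,\qquad b(t)=u+td .
\]
Then $K=(1+\Delta_0\delta)\E+A_0\E^2+\E^2\HH_t(x)$, and the reduced system on the unit sphere is
\be\label{red}
\HH_t(x)=x\cdot Mx+2b(t)\cdot x,\qquad \dot x=4\E\,(Mx+b)\times x .
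\ee
Sweeping the detuning at fixed $\E$ moves $t$ along the whole real line. Raising $\E$ at fixed $\delta>0$ moves $t$ from $+\infty$ to $0$.

The equilibria of (\ref{red}) correspond to the short periodic orbits of $K$. They are the solutions of
\be\label{lag}
(\lambda-a_i)x_i=b_i(t),\quad i=1,2,3,\qquad |x|=1 .
\ee
For $\lambda\ne a_1,a_2,a_3$, elimination of $x$ gives
\be\label{sec}
g(\lambda,t)\doteq\sum_{i=1}^3\frac{b_i(t)^2}{(\lambda-a_i)^2}=1 .
\ee
We recall what this equation says at fixed $t$ (cf.\ \cite{Ku,FG,Ma}). Let
\[
P(\lambda)=\prod_i(\lambda-a_i),\qquad P_i(\lambda)=\frac{P(\lambda)}{\lambda-a_i}.
\]
The Hessian of $\HH_t$ at an equilibrium is the restriction of $2(M-\lambda)$ to $x^\perp$. Its determinant is $4D$, where
\be\label{D}
D=\sum_i x_i^2P_i(\lambda),\qquad\mbox{so that}\quad D=-\tfrac12Pg_\lambda\quad\mbox{if }P(\lambda)\ne0 .
\ee
The equilibrium is a centre if $D>0$ and a saddle if $D<0$. We call $t$ a \emph{threshold} if it has an equilibrium with $D=0$.

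The $a_i$ divide the $\lambda$-axis into the intervals
\[
G_0=(-\infty,a_1),\quad G_1=(a_1,a_2),\quad G_2=(a_2,a_3),\quad G_3=(a_3,\infty).
\]
For $b\neq0$ we have $g_{\lambda\lambda}>0$ on each of them, $g_\lambda>0$ on $G_0$ and $g_\lambda<0$ on $G_3$. Define
\[
m_k(t)=\inf_{\lambda\in G_k}g(\lambda,t),\qquad k=1,2 .
\]
As an infimum of continuous functions, $m_k$ is upper semicontinuous. It is also lower semicontinuous, because $b_i(t')^2\ge(1-\epsilon)b_i(t)^2$ for all $i$ when $t'$ is close to $t$.

Suppose that no $b_i(t)$ vanishes. Then all equilibria are given by (\ref{sec}), and $g$ has a pole at each $a_i$. There is one root in $G_0$, a minimum of $\HH_t$, and one in $G_3$, a maximum. In $G_k$, $k=1,2$, there are two simple roots if $m_k<1$ and none if $m_k>1$. By (\ref{D}) and the signature of $M-\lambda$, the roots in $G_1$ are, from left to right, a minimum and a saddle. Those in $G_2$ are a saddle and a maximum.

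\subsection{Bands and windows}\label{BW}

We now read (\ref{sec}) at fixed $\lambda$. We have $g=\alpha t^2+2\beta t+\gamma$, with
\[
\alpha=\sum_i\frac{d_i^2}{(\lambda-a_i)^2}>0,\qquad
\beta=\sum_i\frac{u_id_i}{(\lambda-a_i)^2},\qquad
\gamma=\sum_i\frac{u_i^2}{(\lambda-a_i)^2}.
\]
Put $n=u\times d$. Lagrange's identity gives $P^2(\alpha\gamma-\beta^2)=\sum n_i^2(\lambda-a_i)^2$. Hence the quartic polynomial
\be\label{R}
R(\lambda)\doteq\sum_i d_i^2P_i(\lambda)^2-\sum_i n_i^2(\lambda-a_i)^2
\ee
satisfies, for $P(\lambda)\ne0$ and every $t$,
\be\label{Rid}
R=P^2\left[\tfrac14g_t^2-\alpha(g-1)\right]=P^2\alpha\left(1-\min_{t'}g(\lambda,t')\right).
\ee
Thus $\{t:g(\lambda,t)<1\}$ is a non-empty open interval if $R(\lambda)>0$, and is empty otherwise.

We call a connected component of $\{\lambda\in G_k:R(\lambda)>0\}$, $k=1,2$, a \emph{band} of $G_k$. The part of $\{g<1\}$ lying over a band is open. It is connected, since its slices are intervals with the continuous midpoint $-\beta/\alpha$. It is bounded, since $|b(t)|<a_3-a_1$ on it. Its projection on the $t$-axis is therefore a bounded open interval, which we call the \emph{window} of the band.

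Different bands of the same $G_k$ have disjoint windows. Indeed, if $g(\cdot,t)<1$ at two points of $G_k$, by convexity the same holds between them. Then $R>0$ between them, and the two points belong to one band. Consequently \emph{the windows of $G_k$ are exactly the connected components of $\{t:m_k(t)<1\}$}.

The set $\{R>0\}$ has at most three components on the real line. Each gives at most one band, unless it contains $a_2$, in which case it gives two. The total number $w$ of windows thus satisfies
\be\label{four}
w\le4,\qquad\mbox{and}\qquad w=4\ \Longrightarrow\ R(a_2)>0 .
\ee

The values $R(a_i)$ have a direct meaning. If $d_i\ne0$, then $b_i$ vanishes only at $t_i=-u_i/d_i$. Using $n=b(t_i)\times d$ in (\ref{R}) we find
\be\label{Rai}
R(a_i)=d_i^2P_i(a_i)^2(1-\kappa_i),\qquad
\kappa_i\doteq\sum_{j\ne i}\frac{b_j(t_i)^2}{(a_i-a_j)^2}=\lim_{\lambda\to a_i}g(\lambda,t_i).
\ee
The solutions of (\ref{lag}) with $\lambda=a_i$ have $t=t_i$ and $x_i^2=1-\kappa_i$. There are two of them if $R(a_i)>0$ and none if $R(a_i)<0$. In the first case the limit in (\ref{Rai}) shows that $t_i$ belongs to the window of every band with endpoint $a_i$.

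\subsection{Reference case}\label{RC}

Our reference case is defined by the following conditions:
\begin{itemize}
\item[(R1)] $d_1d_2d_3\ne0$;
\item[(R2)] the real roots of $R$ are simple and different from the $a_i$;
\item[(R3)] no window of $G_1$ shares an endpoint with a window of $G_2$.
\end{itemize}

Assume (R1) and (R2). An equilibrium with $\lambda=a_i$ has $D=(1-\kappa_i)P_i(a_i)\ne0$. A degenerate equilibrium therefore satisfies $g=1$ and $g_\lambda=0$, with $\lambda\in G_k$ for $k=1$ or $2$. At such a point $g_t\ne0$, for otherwise (\ref{Rid}), read at fixed $t$, would give a multiple root of $R$. So
\be\label{fold}
g=1,\qquad g_\lambda=0,\qquad g_{\lambda\lambda}>0,\qquad g_t\ne0 .
\ee
This is a non-degenerate fold, at which a centre and a saddle are created or annihilated. Near it $m_k$ is smooth with $m_k'=g_t\neq0$, so the threshold is an endpoint of exactly one window of $G_k$.

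Conversely, $m_k=1$ at an endpoint of a window. The infimum is attained inside $G_k$, because otherwise some $\kappa_i$ would equal one. Hence \emph{the thresholds are the endpoints of the windows, and each band carries exactly two folds}. Away from thresholds the number of equilibria is locally constant, so it equals
\be\label{N}
N(t)=2+2\,\#\{\mbox{windows containing }t\}.
\ee
Of these equilibria, $N/2+1$ are centres and $N/2-1$ are saddles.

The reference case is open and dense in the space of control parameters. Conditions (R1) and (R2) are open. They hold outside the zero set of a polynomial, which is non-trivial by the example (\ref{example}) below. Where they hold, (\ref{fold}) shows that each threshold $\theta$ depends smoothly on the parameters, with
\be\label{grad}
\frac{\partial\theta}{\partial u_i}=-\frac{2b_i(\theta)}{(\lambda-a_i)^2g_t}.
\ee
So (R3) is open. If $b_i(\theta)$ vanished on an open set of parameters, we would have $\theta=-u_i/d_i$ there, contrary to (\ref{grad}). Thus all $b_i(\theta)\ne0$ on an open dense set. Suppose that two thresholds, with multipliers $\lambda\in G_1$ and $\lambda'\in G_2$, coincide on an open subset of it. Then (\ref{grad}) gives $(\lambda-a_i)^2=\nu(\lambda'-a_i)^2$ with $\nu$ independent of $i$. This is impossible, since the non-zero polynomial $a\mapsto(\lambda-a)^2-\nu(\lambda'-a)^2$ cannot have three roots. So (R3) is also dense.

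\subsection{Families of periodic orbits}\label{FA}

Assume (R1) and (R2), and let $\Gamma$ be the set of all pairs $(x,t)$ with $x$ an equilibrium of $\HH_t$. Its connected components are the \emph{families}. On $\Gamma$ consider the continuous functions
\[
\lambda=x\cdot(Mx+b),\qquad y=\sum_i d_ix_iP_i(\lambda).
\]
For $P(\lambda)\ne0$ we have $y=Pg_t/2$, and for $\lambda=a_i$ we have $y=d_ix_iP_i(a_i)$. By (\ref{Rid}) and (\ref{Rai}), the map $(x,t)\mapsto(\lambda,y)$ is a bijection of $\Gamma$ onto the real curve $y^2=R(\lambda)$. For $P(\lambda)\neq0$ its inverse is
\be\label{param}
t=\frac{y/P-\beta}{\alpha},\qquad x_i=\frac{b_i(t)}{\lambda-a_i}.
\ee
The map is proper, because by (\ref{lag}) a bound on $\lambda$ gives a bound on $t$. It is therefore a homeomorphism, and (\ref{param}) describes all the families in closed form.

The quartic $R$ has at most one root in $G_0$. In fact, if $\min_tg=1$ at some point of $G_0$, the monotonicity of $g$ gives $\min_t g<1$ to the left of it. The same holds for $G_3$. We define the \emph{type} of the system as the list of the indices $j$ of the intervals $G_j$ containing the real roots $r_1<r_2<\cdots$ of $R$. It is a non-decreasing string of length 0, 2 or 4, with at most one 0 and at most one 3. The 25 such strings are listed in Table \ref{T1}.

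\begin{table}[h]
\centering
\begin{tabular}{c|l}
real roots & types\\ \hline
0 & $\emptyset$\\
2 & 01, 02, 03, 11, 12, 13, 22, 23\\
4 & 0111, 0112, 0113, 0122, 0123, 0222, 0223, 1111,\\
  & 1112, 1113, 1122, 1123, 1222, 1223, 2222, 2223\\ \hline
\end{tabular}
\caption{The 25 types.}\label{T1}
\end{table}

Counting two folds per band, we read the families from the type.
\begin{itemize}
\item Over $(-\infty,r_1]$ lies one family, running from $t=-\infty$ to $t=+\infty$. It has 0, 2 or 4 folds when the first digit is 0, 1 or 2 respectively.
\item To the right of the last root lies a second such family. It has 0, 2 or 4 folds when the last digit is 3, 2 or 1 respectively.
\item With four real roots there is also a closed family, or isola, over $[r_2,r_3]$. It has 2 folds if the two middle digits agree and 4 folds otherwise.
\item For type $\emptyset$ the families are the sheets $y>0$ and $y<0$. Since $g_t$ has opposite signs at the two ends of a window, each sheet has one fold in $G_1$ and one in $G_2$. Along it a minimum turns into a saddle and then into a maximum.
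\end{itemize}

To show that all types occur, we write $b_i=\sqrt{c_i}\,(t-t_i)$ with $c_i>0$, and make one coefficient $c_i=\epsilon$ small. Let $j,l$ be the other two indices, and let $g^0$ be the sum of the corresponding two terms of $g$. Formula (\ref{R}) becomes
\be\label{split}
R=(\lambda-a_i)^2Q(\lambda)+\epsilon P_i(\lambda)^2\left(1-g^0(\lambda,t_i)\right),
\ee
\[
Q=c_j(\lambda-a_l)^2+c_l(\lambda-a_j)^2-c_jc_l(t_j-t_l)^2 .
\]
The quadratic $Q$ can be given no real roots, or any two real roots whose mean lies strictly between $a_j$ and $a_l$. As in (\ref{Rid}), it is the product of a positive function and $1-\min_tg^0$.

Suppose that the roots of $Q$ are simple and different from $a_j,a_l$, and that $Q(a_i)>0$. Then $J=\{t:g^0(a_i,t)<1\}$ is a non-empty interval. For small $\epsilon$, two roots of $R$ are close to those of $Q$. The other two are close to $a_i$, where $R$ is convex, and (\ref{split}) locates them as follows.
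\begin{itemize}
\item[(a)] If $t_i\in J$, then $R>0$ near $a_i$ and the two roots are not real.
\item[(b)] If $t_i\notin\overline J$, then $R(a_i)<0$ and there is one root on each side of $a_i$.
\item[(c)] If $t_i\in\partial J$ and $\sigma=g^0_\lambda(a_i,t_i)\ne0$, then $R(a_i)=0$ and $R'(a_i)=-\epsilon P_i(a_i)^2\sigma$. Keeping $\epsilon$ fixed, move $t_i$ slightly into $J$. Then $R(a_i)>0$ and the two roots are real and simple. They lie to the right of $a_i$ if $\sigma>0$ and to the left if $\sigma<0$.
\end{itemize}

For $i=1$ we always have $\sigma>0$, so these two roots contribute $\emptyset$, 01 or 11 at will. The roots of $Q$ contribute any of $\emptyset$, 12, 13, 22, 23. This gives fifteen types. Changing the sign of $\HH_t$ reverses a type and replaces each digit $j$ by $3-j$. Up to this operation, only 03, 0111 and 1111 are missing.

Type 03 is obtained by taking distinct $t_i$ and multiplying $b$ by a large constant, which makes (\ref{R}) negative on $[a_1,a_3]$.

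For the last two types take $i=2$, so that $Q$ and $g^0$ do not depend on $a_2$. Give $Q$ roots $r<r'$ with $r'\in(a_1,a_3)$, and with $r<a_1$ or $r>a_1$ respectively. Since $Q'(r')>0$, the function $\min_tg^0$ has negative derivative at $r'$. That is, $g^0_\lambda(r',t^*)<0$ at the minimiser $t^*$. As $a_2$ decreases to $r'$, the interval $J$ shrinks to $t^*$. So $\sigma<0$ for $a_2$ slightly larger than $r'$, and (c) gives 0111 and 1111.

A small perturbation achieves (R3) without changing the type. We have proved the following.

\begin{thm}\label{types}
In the reference case the short periodic orbits of $K$ are parametrised by the real curve $y^2=R(\lambda)$, and all their bifurcations are folds. The families are arranged, as described above, according to one of the 25 types of Table \ref{T1}. Each type occurs on a non-empty open set of control parameters.
\end{thm}

An explicit example is
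\be\label{example}
K=\E+I_3^2-I_1^2+\frac43\sum_{j=1}^3(\delta-j\E)I_j,\qquad
R=\frac4{81}\left(27\lambda^4-24\lambda^2+1\right).
\ee
Here $(a_1,a_2,a_3)=(-1,0,1)$, and $R$ is positive at $0,\pm1$ and negative at $\pm\frac12$. The type is 1122, which has eight folds. At each of them $\frac23|t-2|=|\lambda x_2|<1$, so $t>0$. All eight are therefore met by raising $\E$ at a fixed $\delta>0$.

\subsection{Bifurcation sequences}\label{BS}

In the reference case, the \emph{bifurcation sequence} is the list of the values of $N(t)$ on the successive intervals cut out by the thresholds. By (\ref{N}) and (R3), it starts and ends at 2 and moves within $\{2,4,6\}$ in $2w$ steps of $\pm2$. For $w=0$ it is the constant 2. For $w\ge1$ it has the form
\[
\langle N_1\cdots N_{w-1}\rangle\doteq(2,4,N_1,4,\dots,N_{w-1},4,2),\qquad N_j\in\{2,6\},
\]
with $\langle\,\rangle=(2,4,2)$. By (\ref{four}) we have $w\le4$, which leaves sixteen candidates. If $w=4$, then $R(a_2)>0$, so two windows contain $t_2$ and the value 6 is reached. This excludes $\langle222\rangle$.

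We now construct the other fifteen. The constant sequence is given by type 03, and the rest come from two models. In both, a final small perturbation ensuring (R3) is understood.

\subsubsection{Three groups of narrow windows}

Take $(a_1,a_2,a_3)=(-1,3\eta,1)$ and $t_i=a_i$, so that $\kappa_i=\sum_{j\ne i}c_j$. For $c_1=c_2=c_3=\frac12$ each $a_i$ is a root of $R$, and the two leading coefficients of (\ref{R}) give
\[
R=\tfrac32P(\lambda)(\lambda-\eta).
\]
For $\eta=0$ this is negative on $G_1\cup G_2$, so the only equilibria with $|\lambda|\le1$ have $\lambda=t\in\{-1,0,1\}$. By compactness, for nearby parameters all equilibria with $|\lambda|\le1$ have $(\lambda,t)$ close to one of these three points. Each band and its window are then confined to a small neighbourhood of the same point $-1$, $0$ or $1$.

Fix a small $\eta>0$. The roots of $R$ are now simple, and within $[-1,1]$ it is positive only on $(\eta,3\eta)$. A small change of the $c_i$ gives the numbers $1-\kappa_i$ any prescribed signs, with the following effects.
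\begin{itemize}
\item Near $-1$ there is one window if $\kappa_1<1$ and none if $\kappa_1>1$.
\item Near $1$ there is one window if $\kappa_3<1$ and none if $\kappa_3>1$.
\item Near $0$ there is one window if $\kappa_2>1$. If $\kappa_2<1$ there are two, both containing $t_2$.
\end{itemize}
We obtain
\[
\langle\,\rangle,\quad\langle2\rangle,\quad\langle22\rangle,\quad\langle6\rangle,\quad\langle26\rangle,\quad\langle62\rangle,\quad\langle262\rangle .
\]

\subsubsection{A weakly broken reflection}\label{weak}

Take $a_1=-s<0$, $a_2=t_2=0$, $a_3=t_3=1$, $c_2=c_3=c\in(\frac12,1)$ and $c_1=\epsilon$. Then $Q=c\,[\lambda^2+(\lambda-1)^2-c]$ has both roots in $G_2$. An elementary minimisation gives
\[
\inf_{G_2}g^0=c\left(|t|^{2/3}+|t-1|^{2/3}\right)^3,\qquad
\inf_{G_1}g^0=g^0(a_1,t)=c\left(\frac{t^2}{s^2}+\frac{(t-1)^2}{(1+s)^2}\right).
\]
The first function has local minima $c$ at $t=0,1$ and a local maximum $2c$ at $t=\frac12$. It is less than one on two intervals $(v_1,v_2)\ni0$ and $(v_3,v_4)\ni1$, which do not depend on $s$. The second is less than one on $J\ni0$. The right endpoint $\tau$ of $J$ increases continuously from $0$ to $\infty$ with $s$.

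We have $g\ge g^0$, and $g\to g^0$ locally uniformly for $\lambda\in G_1\cup G_2$ as $\epsilon\to0$. Hence the windows lie in these intervals, and cover any given compact subset of them for small $\epsilon$.

Choose $t_1$ just to the left of $\tau$, as in (c). The type is 1122, so each $G_k$ has two windows. Those of $G_2$ are close to $(v_1,v_2)$ and $(v_3,v_4)$. One window of $G_1$ contains $0$ and tends to $J$. The other contains $t_1$, so it lies to the right of the first and shrinks to $\tau$.

There are thus two negative thresholds, across which $N$ takes the values $2,4,6$. The six positive thresholds form two triples. One triple is close to $v_2,v_3,v_4$, and the other, $\tau_1<\tau_2<\tau_3$, is close to $\tau$. Along each triple the jumps of $N$ are $-2,+2,-2$. The sequence is therefore
\[
\langle662\rangle\ \mbox{ if }\tau<v_2,\qquad
\langle622\rangle\ \mbox{ if }v_2<\tau<v_3,\qquad
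\langle666\rangle\ \mbox{ if }v_3<\tau<v_4 .
\]
Reversing $t$ gives $\langle266\rangle$ and $\langle226\rangle$.

Next, let $s$ run over a compact interval on which $\tau$ stays in $(v_2,v_4)$ and crosses $v_3$. By compactness, $\epsilon$ and then $\tau-t_1$ can be chosen independently of $s$, and the thresholds are continuous in $s$. For some $s$ the threshold near $v_3$ equals $\tau_2$, and so lies strictly between $\tau_1$ and $\tau_3$. After perturbation the positive thresholds have jumps $-2,-2,+2,+2,-2,-2$, which gives $\langle626\rangle$.

Finally, choose $t_1$ as in (a). Then $G_1$ has a single window, close to $J$, and for $v_3<\tau<v_4$ we get $\langle66\rangle$.

Replacing $u$ by $u+t_0d$ translates the $t$-axis, so the half-line $t>0$ may end anywhere in a sequence. The classification is now complete.

\begin{thm}\label{sequences}
In the reference case there are exactly 15 bifurcation sequences: the constant sequence 2 and
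\[
\langle\,\rangle,\ \ \langle2\rangle,\ \ \langle6\rangle,\ \ \langle22\rangle,\ \ \langle26\rangle,\ \ \langle62\rangle,\ \ \langle66\rangle,
\]
\[
\langle226\rangle,\ \ \langle262\rangle,\ \ \langle622\rangle,\ \ \langle266\rangle,\ \ \langle626\rangle,\ \ \langle662\rangle,\ \ \langle666\rangle .
\]
Each occurs on a non-empty open set of control parameters. The sequences obtained by raising $\E$ at fixed $\delta\ne0$ are exactly the initial segments of these.
\end{thm}

\subsection{Degenerate cases}\label{DC}

We now drop (R1)--(R3) and keep only (\ref{standing}), so that the symmetric systems are included. The description of the windows and the bound (\ref{four}) remain valid.

\emph{Every threshold satisfies $m_1(t)=1$ or $m_2(t)=1$.} For $P(\lambda)\ne0$ this follows from (\ref{D}) and convexity. If $\lambda=a_i$, then $b_i=0$, and $D=0$ forces $x_i=0$. Hence $g(\cdot,t)$ extends smoothly across $a_i$ with value one. For $i=1$ it increases on $G_1$, so $m_1=1$. For $i=3$ we get $m_2=1$ in the same way. For $i=2$ it is convex on $(a_1,a_3)$, so its infimum on one side of $a_2$ is one.

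\emph{The set $\{m_k=1\}$ contains no interval.} Suppose that $m_k=1$ on an open interval. If at one of its points the infimum is attained at $\lambda\in G_k$, then $g(\lambda,\cdot)$ has a local minimum equal to one there. This gives $R(\lambda)=0$ and $t=-\beta/\alpha$, which allows only finitely many $t$. At all other points the infimum is a limit at an endpoint of $G_k$. Then, for some $i$ and infinitely many $t$,
\[
b_i(t)=0,\qquad \sum_{j\ne i}\frac{b_j(t)^2}{(a_i-a_j)^2}=1 .
\]
This forces $d=0$, contrary to (\ref{standing}).

For $\ell>0$ let $w_k(\ell)$ be the number of components of $\{m_k<\ell\}$. Applying (\ref{four}) to $b/\sqrt\ell$ gives $w_1(\ell)+w_2(\ell)\le4$. Take any $z_k\ge1$ solutions of $m_k=1$, and between each two consecutive ones choose a point where $m_k\ne1$. Say that $m_k>1$ at $z^+$ of the chosen points and $m_k<1$ at $z^-$ of them. For small $\epsilon>0$ we have $w_k(1+\epsilon)\ge z^++1$ and $w_k(1-\epsilon)\ge z^-$. Therefore
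\be\label{count}
z_k=z^++z^-+1\le w_k(1+\epsilon)+w_k(1-\epsilon).
\ee
Summing over $k$ gives at most eight thresholds.

If one $b_i$ vanishes identically, then $R$ is $(\lambda-a_i)^2$ times a quadratic. There are at most three bands for every $\ell$, and (\ref{count}) gives at most six thresholds. The model of Section \ref{weak} with $\epsilon=0$ and large $s$ has six, namely the $v_j$ and the ends of $J$.

If only $b_l$ is not identically zero, the thresholds are given by $|b_l(t)|=|a_l-a_j|$, $j\ne l$. In the notation of \cite{PM}, where $2b_l=B+\Delta/\E$, these are the four values found there:
\[
\E=\frac{\Delta}{\pm2(A-3C)-B},\qquad \E=\frac{\Delta}{\pm2(A-C)-B}.
\]

\begin{thm}\label{bound}
Every normal form (\ref{K}) satisfying (\ref{standing}) has at most eight thresholds, and the bound is attained. If $u$ and $d$ lie in a common coordinate plane the sharp bound is six, and if they lie on a common coordinate axis it is four.
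\end{thm}

In particular, the seven longest sequences of Theorem \ref{sequences} cannot be seen in the symmetric families of \cite{PM,MP,MMP}.

\section{An energy-momentum map for the general 1:1 resonance}\label{EM}

Fix $\delta\ne0$ and consider the map $z\mapsto(\E,K)$ in the reference case. For $\E>0$ we use as coordinates on its image $t=\delta/\E$ and the value $h$ of $\HH_t$. The critical values are $h=\lambda+b\cdot x$, so (\ref{param}) gives their curves explicitly.

Let $x$ be an equilibrium with multiplier $\lambda$. Completing the square, we find for every $x'$ on the sphere
\be\label{square}
\HH_t(x')-\HH_t(x)=(x'-x)\cdot(M-\lambda)(x'-x).
\ee
If $x'$ is also an equilibrium, with multiplier $\lambda'$, we may exchange the two points and subtract. This yields an identity known from constrained least squares \cite{Ga}:
\[
\HH_t(x)-\HH_t(x')=\tfrac12(\lambda-\lambda')\,|x-x'|^2 .
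\]
The critical values are thus ordered like the multipliers. The roots in $G_0$ and $G_3$ give the boundary of the image. Over each window, the centre and the saddle of its band give two curves that meet at both ends and enclose a \emph{chamber}. Different chambers are disjoint.

Two distinct equilibria have the same value only if $\lambda=\lambda'=a_i$, that is, if $t=t_i$ and $R(a_i)>0$. They then differ only in the sign of $x_i\neq0$. Since $dh/dt=2d\cdot x$, their curves cross transversally. For $i=1$ or $3$ the crossing is a corner of the boundary. For $i=2$ both equilibria are saddles. By (\ref{square}), their level is cut out by two planes containing both of them, so it contains four heteroclinic orbits. This generalises the global bifurcation of \cite{PM}.

A regular level of $\HH_t$ has at most two components. Otherwise, take a circle on the sphere through points of three different components. On this circle $\HH_t-h$ is a trigonometric polynomial of degree at most two. It is not identically zero, so it has at most four zeros counted with multiplicity. But each of the three components separates the sphere and so contributes at least two zeros, a contradiction.

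For $t$ different from the thresholds and from the $t_i$, the number of components is one just above the minimum, and it changes by one at each intermediate critical value. It therefore alternates between one and two. Each component lifts to an invariant 2-torus.

\begin{thm}\label{em}
In the reference case the image of the energy-momentum map contains at most four chambers, one for each window that meets the half-line $\delta t>0$. A regular fibre consists of two tori inside a chamber and of one torus elsewhere in the image. There is at most one value of $\E$ at which two distinct unstable orbits are connected. It is
\[
\E_{GB}=-\delta d_2/u_2,
\]
and it occurs exactly when $R(a_2)>0$ and $\delta d_2u_2<0$.
\end{thm}

\section{Periodic orbits of the original system}\label{OS}

The passage from $K$ to $H$ follows the classical averaging method \cite{Ku,Mo,CKR}. We give the details because we need it uniformly in the ratio of detuning to energy.

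Consider the component of $\{H=e\}$ near the origin, for small $e>0$ and $|\delta|$. Call a periodic orbit on it \emph{short} if its minimal period is less than $3\pi$. Put $z=\sqrt e\,\zeta$. By (\ref{rem}), the motion of $\zeta$ is governed by
\[
H/e=\E+\delta(\Delta_0\E+2d\cdot I)+e(A_0\E^2+2\E u\cdot I+I\cdot MI)+O\!\left((e+|\delta|)^2\right),
\]
where $\E$ and $I$ are evaluated at $\zeta$. The estimate also holds for all derivatives in $\zeta$.

The flow on $H/e=1$ is close to the $2\pi$-periodic flow of $\E$. Cover the sphere of $x=I/\E$ by finitely many discs over which the latter flow has cross-sections. The short orbits are the fixed points of the return maps. Integrating $\dot x$ over one revolution, these maps are
\be\label{ret}
x\longmapsto x+8\pi\left(e(Mx+u)+\delta d\right)\times x+O\!\left((e+|\delta|)^2\right).
\ee

Now put $t=\delta/e$ and fix a large $T$. For $|t|\ge T$, the displacement in (\ref{ret}) divided by $8\pi\delta$ is $C^1$-close to $d\times x$. There are then exactly two fixed points, both non-degenerate.

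For $|t|\le T$ we divide by $8\pi e$. In local coordinates on the sphere, the fixed-point equation becomes
\be\label{pert}
(Mx+b(t))\times x+e\,F(x,t,\sqrt e)=0,
\ee
with $F$ smooth by Taylor's theorem. For $e=0$ its solution set is $\Gamma$. In the reference case, by (\ref{fold}), this consists of non-degenerate zeros and of finitely many non-degenerate folds at distinct values $\theta_j$. By the implicit function theorem and compactness, for small $e$ the solution set of (\ref{pert}) is a curve close to $\Gamma$, with the same folds in the same order and no others. The folds lie at $\theta_j(e)=\theta_j+O(e)$. These functions are $C^1$, because $eF$ and its derivatives in $(x,t)$ are $C^1$ in $e\ge0$.

The return maps preserve an area form. Their derivative $L$ at a fixed point therefore satisfies $2-{\rm tr}\,L=\det(L-{\rm Id})$. This number is small. It has the sign of $D$ away from the folds and changes sign exactly at them. So centres give elliptic orbits and saddles give hyperbolic ones.

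\begin{thm}\label{full}
Let the normal form of $H$ be in the reference case, with thresholds $\theta_1<\dots<\theta_{2w}$, $w\le4$. There are $e_0,\delta_0>0$ such that, for $0<e<e_0$ and $|\delta|<\delta_0$, the short periodic orbits of $H$ are elliptic or hyperbolic except for one fold on each of the $C^1$ curves
\[
\delta=\theta_je+O(e^2),\qquad j=1,\dots,2w .
\]
Their families, their linear stability and their bifurcation sequence are those of the normal form, as classified in Theorems \ref{types} and \ref{sequences}.
\end{thm}

If $\theta_j\ne0$, then $e\,\theta_j(e)$ is strictly monotone for small $e$. At a sufficiently small fixed detuning with $\delta\theta_j>0$, the $j$-th bifurcation thus takes place exactly once, at the energy $e=\delta/\theta_j+O(\delta^2)$.

\section{Conclusions}\label{CO}

The bifurcations of the detuned 1:1 resonance are governed by the position of the roots of the quartic (\ref{R}) relative to the eigenvalues of $M$. The maximal number of thresholds is four when the reduced system has two reflections, six when it has one, and eight when it has none. In the generic case we have listed all 25 arrangements of the families and all 15 bifurcation sequences, shown that each occurs, and transferred them to the original Hamiltonian.

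Matrices $M$ with a repeated eigenvalue are not covered. We have also classified types and sequences separately, without listing which pairs of them occur together or where the global bifurcation can fall within a sequence. Finally, the statements on tori and heteroclinic connections concern the normal form only.

\end{document}
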